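# Hidden Symmetry and the Superfluid Transition of Two-Dimensional Spin-Orbit Coupled Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the superfluid transition of two-dimensional Rashba-Dresselhaus bosons when the interaction imbalance $g$ is small. At $g=0$ the classical field theory has an exact SU(2) symmetry, built from phase rotations and time reversal, which turns plane waves into stripes. We prove that on a lattice of size $L$ its superfluid density is at most ${\rm const}/\ln\min(L,1/|g|)$, for any temperature and spin-orbit coupling. The superfluid seen in simulations at $g=0$ is therefore a finite size effect. Quantum fluctuations break the symmetry and move the boundary between plane wave and stripe to an explicit value $g_c>0$. A weak coupling renormalization group calculation then gives the critical density, to logarithmic accuracy, for anisotropic spin-orbit coupling. At $g=0$ the gas becomes a plane wave superfluid. For weak spin-orbit coupling its transition temperature is asymptotically less than half of that at fixed relative imbalance.

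**Introduction.** With anisotropic spin-orbit coupling (SOC), the lowest band of a pseudo-spin-1/2 boson has two minima. In mean-field theory the gas occupies one of them, forming a plane wave (PW), or both, forming a stripe phase (SP). The sign of the interaction imbalance $g$ decides between the two [1]. For $g\neq0$, phase-only actions and simulations predict a Berezinskii-Kosterlitz-Thouless (BKT) transition in two dimensions [2–4].

Kawasaki and Holzmann [5] extended the phase diagram to $g=0$ by classical field Monte Carlo calculations. They concluded that the transition temperature passes smoothly through $g=0$, where they found a quasi-condensate with PW and SP still degenerate.

Here we show that this degeneracy is exact in classical field theory, and that the symmetry behind it removes the superfluid. We then compute the phase boundary of the quantum gas, which has a deep dip near $g=0$. The first result is a theorem. The second is an asymptotic field-theory calculation, controlled by the inverse logarithm of the interaction strength, and is not a mathematical proof.

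Parts of the symmetry have been noticed before. Barnett et al. [6] regarded the degeneracy as accidental, but observed at the Rashba point that the Hessians of the PW and SP energies are unitarily equivalent. They also found that quantum fluctuations favor the PW in three dimensions. Related degenerate families of solitons appear in [7].

The logarithmic suppression of a transition near a non-Abelian point is a classic prediction for magnets [8,9]. For lattice O($N$) models, exponential decay at all temperatures has recently been proved [10,11], and weak anisotropies have been treated [12,13]. Those theorems do not cover the non-commuting hopping matrices of SOC. Our proof shares with [10] the idea that rotations about two non-commuting axes make a twist logarithmically cheap. It needs no ferromagnetic structure.

**Model.** We set $\hbar=m=k_B=1$ and write $\lambda=\sqrt{2\pi/T}$. The energy of the two-component field is

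$$E=\int d^2r\Big[\Psi^\dagger(h-\mu)\Psi+\frac U2n^2-\frac g4S_z^2\Big],\qquad h=\frac{p^2}2+\kappa(\sigma_xp_x+\eta\sigma_yp_y),\tag{1}$$

where $n=\Psi^\dagger\Psi$, $S_a=\Psi^\dagger\sigma_a\Psi$ and $0\le\eta\le1$. In the notation of [5], $U=(g_{\uparrow\uparrow}+g_{\uparrow\downarrow})/2$, $g=g_{\uparrow\downarrow}-g_{\uparrow\uparrow}$ and $\eta=\eta_{soc}$. The quantum Hamiltonian is the normal ordered form of (1).

For $g=0$ and $\eta<1$ the minima of (1) are

$$\Psi=\sqrt n\,e^{-i\kappa x\sigma_x}z,\qquad z^\dagger z=1.\tag{2}$$

Let $z_\pm$ be the components of $z$ along $\sigma_x=\pm1$. We define a unit vector $\mathbf m$ by $m_3=|z_-|^2-|z_+|^2$ and $m_1+im_2=2z_-z_+$. Its poles are the two PW states and its equator is the SP.

Time reversal, $\Theta\Psi=i\sigma_y\Psi^*$, commutes with $h$, anticommutes with $i$, and obeys $\Theta^2=-1$. Hence $I_1=\Theta$, $I_2=i\Theta$ and $I_3=i$ multiply like the quaternion units, $I_1I_2=I_3$. They are antisymmetric for the real scalar product $(\phi,\psi)={\rm Re}\,\phi^\dagger\psi$. The maps

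$$\Psi\to\alpha\Psi+\beta\,\Theta\Psi,\qquad|\alpha|^2+|\beta|^2=1,\tag{3}$$

therefore form a group SU(2) that preserves both $n(\mathbf r)$ and $\int\Psi^\dagger h\Psi$. At $g=0$ this is an exact symmetry of the weight $e^{-E/T}$, and it rotates $\mathbf m$. It mixes $\Psi$ with $\Psi^*$ and does not preserve the Bose commutation relations.

As in [5], we regularize the classical theory on a periodic lattice, with spacing $a$ and $L\times L$ sites. We use nearest neighbor differences and set $\psi=\Psi/\sqrt T$. The action is

$$S=-\sum_{r,j}(\psi_r,u_j\psi_{r+e_j})+\sum_r\Big[(2-\mu a^2)|\psi_r|^2+\frac{Ua^2T}2|\psi_r|^4+W(\psi_r)\Big],\tag{4}$$

with $u_x=1+i\kappa a\sigma_x$, $u_y=1+i\eta\kappa a\sigma_y$, $W=-\hat g(\psi^\dagger\sigma_z\psi)^2$ and $\hat g=ga^2T/4$. Both $u_j$ commute with all $I_a$. The superfluid density $\rho_s^j$ is the second derivative at $\theta=0$ of the free energy density under the twist $u_j\to e^{ia\theta}u_j$.

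**Method.** We treat the lattice model by exact integration by parts, as detailed in the Appendix. For the quantum gas we integrate out fluctuations scale by scale. We take $U\to0$ at fixed $0<\eta<1$, with $\kappa^2/T$ and $g$ scaling as powers of $U$, or with $g=0$. Unless stated otherwise $\kappa^2\lesssim UT$, which includes the choice $\kappa^2=U^2T$ of [5]. Near the transition $n\lambda^2\sim\ln(1/U)$, so $T/n$, $Un/T$ and $\kappa\lambda$ are all small.

*Quantum modes.* Modes with Matsubara frequency $\omega\ne0$ have range $\lambda$ and add local terms to (1), in which we may put $g=0$. Quadratic terms commute with $\Theta$, and terms without covariant derivatives depend only on $n$. Both kinds respect (3). The first term that does not is contained in the one-loop expression

$$\frac T2\sum_{\omega\ne0}{\rm Tr}\ln(1+UK_\omega),\qquad K_\omega(\mathbf r,\mathbf r')=2\,{\rm Re}\,\Psi^\dagger(\mathbf r)\langle\mathbf r|(h-i\omega)^{-1}|\mathbf r'\rangle\Psi(\mathbf r').$$

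We have dropped shifts of $h$ of order $Un\ll T$.

Write $(h-i\omega)^{-1}=h/(h^2+\omega^2)+iO_\omega$, with $O_\omega=\omega/(h^2+\omega^2)$. The first part gives a symmetric kernel that is invariant under (3). The second gives an antisymmetric kernel, so no cross term appears in ${\rm Tr}K_\omega^2$. The symmetry breaking energy at order $U^2$ is

$$\delta E=TU^2\sum_{\omega\neq0}\iint d^2r\,d^2r'\,\big[{\rm Im}\,\Psi^\dagger(\mathbf r)O_\omega(\mathbf r,\mathbf r')\Psi(\mathbf r')\big]^2.$$

To first order in the separation, the bracket equals $O^0_\omega(\mathbf r-\mathbf r')\,(\mathbf r'-\mathbf r)\cdot\mathbf j$. Here $O^0_\omega$ is the kernel without SOC, and $\mathbf j={\rm Im}\,\Psi^\dagger\nabla\Psi+\kappa(S_x,\eta S_y)$ is the mass current. We have

$$\int d^2r\,r^2\,O^0_\omega(r)^2=\frac{4\omega^2}{\pi}\int_0^\infty\frac{\epsilon^3\,d\epsilon}{(\epsilon^2+\omega^2)^4}=\frac1{3\pi\omega^2},\qquad\sum_{\omega\ne0}\frac1{\omega^2}=\frac1{12T^2}.$$

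The angular average supplies a factor $1/2$, and we obtain

$$\delta E=\frac{U^2}{72\pi T}\int d^2r\;\mathbf j^2.\tag{5}$$

*Stiffnesses.* Let $n_0$ be the coarse-grained density at the scale $1/\kappa$. We insert $\Psi=e^{-i\kappa x\sigma_x}(\sqrt{n_0}\,z+\delta\Phi)$ into (1) at $g=0$, with slowly varying $z$. The part $\delta\Phi$ oscillates at wave number $2\kappa$ and has energy density

$$2\kappa^2|\delta\Phi|^2+2Un_0(z,\delta\Phi)^2+2(\delta\Phi,f),\qquad f=-i\eta\kappa\sqrt{n_0}\,(\sigma_y\cos2\kappa x-\sigma_z\sin2\kappa x)\,\partial_yz.$$

Its minimum is $[-|f|^2+\zeta(z,f)^2]/2\kappa^2$, where $\zeta=Un_0/(\kappa^2+Un_0)$.

Write $\partial_jz=\frac i2\Omega_j^a\sigma_az$, so that $(\partial_j\mathbf m)^2=(\Omega^y_j)^2+(\Omega_j^z)^2$. Averaging over the oscillations and adding $n_0|\nabla z|^2/2$ gives

$$\frac ET=\frac12\int d^2r\sum_{j=x,y}\big[A_j(\partial_j\mathbf m)^2+B_j(\Omega_j^x)^2\big],\tag{6}$$

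$$A_x=B_x=\frac{n_0}{4T},\qquad A_y=\Big(1-\eta^2+\frac{\zeta\eta^2}2\Big)\frac{n_0}{4T},\qquad B_y=(1-\eta^2)\frac{n_0}{4T}.\tag{7}$$

For $\kappa^2\lesssim UT$ we have $\zeta=1-O(T/n_0)$, and we set $\zeta=1$.

*Flow.* The form (6) is protected by (3), translations and reflections. It is the sigma model familiar from spiral magnets [14,15], here on the three-sphere, which has no vortices. To derive its flow, let $\mathbf v$ be a fast tangent fluctuation of $\mathbf m$, let $\vartheta$ be a fast rotation angle of $z$ about $\sigma_x$, and put $\mathbf b_j=\partial_j\mathbf m$. Up to orientation conventions, the quadratic action density is

$$\frac12\sum_j\Big\{A_j\big[(\mathcal D_j\mathbf v)^2-(\mathbf v\times\mathbf b_j)^2\big]+B_j(\partial_j\vartheta+\mathbf v\times\mathbf b_j)^2+B_j\Omega_j^x\,\mathbf v\times\mathcal D_j\mathbf v\Big\},$$

where $\mathcal D_j$ is the covariant derivative on the sphere.

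Define $A=\sqrt{A_xA_y}$ and $P_j=\sqrt{A_j/B_j}$. In a logarithmic shell $dl$, each component of $\mathbf v$ has variance $ds=dl/(2\pi A)$. The three terms contribute as follows.

- The first gives $dA_j=-A_j\,ds$.
- After integration over $\vartheta$, the second adds to $A_y$
$$\int_{dl}\frac{d^2q}{(2\pi)^2}\frac{B_xB_y\,q_x^2}{(\sum_jA_jq_j^2)(\sum_jB_jq_j^2)}=\frac{A_y\,ds}{P_y(P_x+P_y)},$$
and likewise for $A_x$.
- Completing the square in the third gives $dB_j=-B_j^2\,ds/(2A_j)$.

Thus

$$\frac{d\ln A_j}{ds}=-1+\frac1{P_j(P_x+P_y)},\qquad\frac{d\ln B_j}{ds}=-\frac1{2P_j^2}.\tag{8}$$

A weak potential proportional to $m_3^2-\frac13$ is multiplied by $e^{-3s}$.

*Shorter scales.* Between $\lambda$ and the healing length $\ell_h\sim(Un)^{-1/2}$ the modes are nearly ideal. They hold the phase space density $2\ln(\ell_h^2/\lambda^2)$, and we call the remaining density $n_h$. Between $\ell_h$ and $1/\kappa$ the SOC does not affect the flow. There (8) holds with $P_j=1$, which is the O(4) flow $dA/dl=-1/4\pi$. Therefore

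$$n\lambda^2=n_0\lambda^2+2\ln\frac1U+\ln\frac{UT}{\kappa^2}+O\Big(\ln\ln\frac1U\Big).\tag{9}$$

In the second interval we can also apply (8) with the spin direction and the overall phase in the roles of $\mathbf m$ and $\vartheta$. The term (5) is then a small difference $B_j-A_j$, which scales as $A^3$. The term $gS_z^2$ scales as $e^{-3s}\propto A^6$.

**Results.** We begin with classical fields. At $g=0$, let $c$ and $c'$ be the amplitudes of $\Psi$ in any orbital and in its time reverse, for instance the two PW modes. The group (3) acts transitively on the spheres $|c|^2+|c'|^2={\rm const}$. The imbalance $(|c|^2-|c'|^2)/(|c|^2+|c'|^2)$ is therefore exactly uniform on $[-1,1]$, at every temperature and system size. This explains the degeneracy found in [5].

The same symmetry limits the stiffness.

*Theorem. Consider (4) with $U,T>0$, $|g|\le U$, and any $\mu$, $\kappa\ge0$ and $0\le\eta\le1$. Put*

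$$\Gamma=1+(1+\kappa a)\langle|\psi_r|^8\rangle^{1/4},\qquad\Lambda=\min\{L,(\Gamma|\hat g|)^{-1/3}\}.$$

*Then $\Gamma$ is bounded uniformly in $L$ and $g$. There are absolute constants $C_0$ and $\Lambda_0$ such that, for $\Lambda\ge\Lambda_0$,*

$$\frac{\rho_s^j}T\le\frac{C_0\,\Gamma^2}{\ln\Lambda},\qquad j=x,y.\tag{10}$$

At $g=0$ no positive superfluid density survives the thermodynamic limit. Moreover, a BKT phase requires $\sqrt{\rho_s^x\rho_s^y}\ge2T/\pi$ [16]. For every $T$ and $\mu$ there is thus a whole interval of $g$ around zero without such a phase, and the BKT line cannot cross $g=0$.

We now turn to the quantum gas. In the states (2) we have $j_x=0$ and $j_y=\eta\kappa S_y$. The spatial averages of $S_y^2$ and $S_z^2$ both equal $n^2(1-m_3^2)/2$. Equations (1) and (5) then combine into a potential proportional to $(g_c-g)(1-m_3^2)$, with

$$g_c=\Big(\frac{U\eta\kappa\lambda}{6\pi}\Big)^2\Big(\frac{n_h}{n_0}\Big)^3.\tag{11}$$

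The last factor comes from the different scaling of the two terms between $\ell_h$ and $1/\kappa$. It is of order one, and tends to one for $\kappa^2\sim UT$. The PW is selected for $g<g_c$ and the SP for $g>g_c$. The potential becomes important at the length $\ell_g\sim(|g-g_c|T)^{-1/2}$, up to powers of $n\lambda^2$.

We must compare $\ell_g$ with the length at which the stiffness is used up. Put $p=P_xP_y$ and $R=P_x^2+P_y^2$. From (8),

$$\frac{dR}{ds}=2-R,\qquad\frac{d\ln(R-2p)}{ds}=-1-\frac1{2p},$$

$$\frac{d\ln(R+4p)}{ds}=-1+\frac1p,\qquad\frac{d\ln A}{ds}=-1+\frac1{2p}.$$

Define $w$ by $d\ln w/ds=-1/(2p)$ and $w(0)=1$. Then $R-2$, $R-2p$, $R+4p$ and $A$ are proportional to $e^{-s}$, $e^{-s}w$, $e^{-s}w^{-2}$ and $e^{-s}w^{-1}$, respectively.

By (7), the flow starts from

$$P_x=1,\qquad P_y=Q\equiv\sqrt{\frac{1-\eta^2/2}{1-\eta^2}},\qquad A_0=\frac{n_0}{4T}\sqrt{1-\eta^2/2}.$$

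The identity $3R=2(R-2p)+(R+4p)$ now fixes $e^{-s}=6w^2/F(w)$. It follows that $A=6A_0w/F(w)$ and $p=G(w)/F(w)$, where

$$F(w)=Q^2+4Q+1-3(Q^2-1)w^2+2(Q-1)^2w^3,$$

$$G(w)=Q^2+4Q+1-(Q-1)^2w^3.$$

On $[0,1]$ we have $G\ge F\ge6$, so $p\ge1$.

As $w\to0$, all stiffnesses vanish together and $P_j\to1$. After a rescaling of $y$, the theory thus enters strong coupling as the O(4) model. Integrating $dl=-4\pi Ap\,dw/w$ gives its correlation length $\xi$:

$$\ln(\kappa\xi)\simeq\frac{n_0\lambda^2}{2C(\eta)},\qquad\frac1{C(\eta)}=\sqrt{1-\frac{\eta^2}2}\int_0^1\frac{6\,G(w)}{F(w)^2}\,dw.\tag{12}$$

Since $p\ge1$, the slope $dA/dl$ lies between $-1/2\pi$ and $-1/4\pi$. The integral therefore lies between $1/2$ and $1$, and $C>1$. For small $\eta$ one finds $C=1+\eta^2/3+O(\eta^4)$. For $\eta\to1$, the substitution $w=1-t/Q$ shows that the integral tends to $1/2$, so $C\to2\sqrt2$.

If $\xi\ll\ell_g$, the anisotropy is a small perturbation of the massive O(4) model [8,10,11,13], and the gas is normal. If $\xi\gg\ell_g$, the flow stops while the stiffness is still large. Vortices are then bound, and the gas is superfluid. Setting $\xi\sim\ell_g$ and using (9) gives the critical density

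$$\boxed{\,n_c\lambda^2=2\ln\frac1U+\ln\frac{UT}{\kappa^2}+C(\eta)\ln\frac{\kappa^2}{|g-g_c|\,T}+O\Big(\ln\ln\frac1U\Big).}\tag{13}$$

The error has three sources. Matching corrections change the stiffnesses, and hence $\ln\xi$, by $O(1)$. Two-loop terms add $O(1/A)$ to $dA/dl$ and change $\ln\xi$ by $O(\ln A_0)$. The factor $e^{-3s}$ changes $\ln\ell_g$ by the same order.

Equation (13) applies for $g_c\lesssim|g-g_c|\ll\kappa^2/T$. Closer to $g_c$, corrections to (11) and higher harmonics of the potential would be needed. Two neighboring regimes follow in the same way:

- For $\kappa^2/T\lesssim|g|\lesssim U$, the flow stops before the SOC matters. The second and third terms of (13) are replaced by $\ln(U/|g|)$.
- For $UT\ll\kappa^2\ll T$, we have $\zeta\to0$ and the flow is that of O(4) from $\ell_h$ on. The density of states below the energy $\kappa^2$ is enhanced by $(1-\eta^2)^{-1/2}$, and
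$$n_c\lambda^2\simeq2\ln\frac T{\kappa^2}+\frac1{\sqrt{1-\eta^2}}\Big[2\ln\frac{\kappa^2}{UT}+\ln\frac U{|g-g_c|}\Big].$$

Spin-independent interaction lies on the PW side of $g_c$. There (11) and (13) give

$$n_c\lambda^2\big|_{g=0}\simeq2\,[1+C(\eta)]\ln\frac1U+\ln\frac{UT}{\kappa^2}.\tag{14}$$

At fixed $g/U\neq0$ the result is instead $2\ln(1/U)$, twice the one-component value [17]. At equal density, the ratio of the two transition temperatures tends to $1/(1+C)<1/2$ for $\kappa^2\sim UT$. It tends to $2/(3+2C)<2/5$ for $\kappa^2=U^2T$.

The flow also describes the superfluid phases, through the values at $\ell_g$ of $A_j$, $B_j$ and $B=\sqrt{B_xB_y}$. In the PW, $\rho_s^j=4TB_j$ and the one-body density matrix decays with exponent $1/(8\pi B)$. The magnetization $S_x$ has true long-range order, as found in [4]. In the SP, $\rho_s^j=4TA_j$ and the one-body exponent is $1/(8\pi A)+1/(8\pi B)$. The spin stripes decay with the larger exponent $1/(2\pi B)$.

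These results are compatible with the finite size data of [5]. The runs at $g\ne0$ had $|g|/U=0.2$, far from the center of the dip. At $g=0$, the length (12) grows exponentially with density and soon exceeds the simulated box, so the cross-over resembles a transition.

**Conclusion.** For spin-independent interaction, the classical field theory of spin-orbit coupled bosons has an exact non-Abelian symmetry, and we have proved that it is not superfluid in two dimensions. Superfluidity at this point is a quantum effect. The term (5) selects the plane wave and leads to the critical density (14), which differs from its generic value already at leading order.

We have not determined the $O(\ln\ln(1/U))$ and constant terms in (13), which matter at experimental couplings. Nor does the calculation decide the order of the transition, where Ising walls and vortices may interact [18]. At $\eta=1$ the theorem holds, but (13) is not claimed.

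**Appendix: proof of the theorem.** Let $N=L^2$, $\gamma=\Gamma|\hat g|\le\Lambda^{-3}$ and $\varepsilon=\Gamma^2/\ln\Lambda$. The symbols $\lesssim$ and $O$ now hide only absolute constants, and $\nabla_j$ is the forward difference. Define

$$t_j(r)=(\psi_r,u_j\psi_{r+e_j}),\qquad J_j(r)=(\psi_r,u_jI_3\psi_{r+e_j}),$$

together with $\tau_j=\langle t_j\rangle$ and $\mathcal J=\sum_rJ_x(r)$. Time reversal gives $\langle\mathcal J\rangle=0$, so

$$\rho_s^x/T=\tau_x-\langle\mathcal J^2\rangle/N.\tag{A1}$$

Let $D_{ar}$ be the derivative along $\psi_r\to e^{\theta I_a}\psi_r$, and let $D_a(f)=\sum_rf_rD_{ar}$. These flows preserve volume, so $\langle D_{ar}H\rangle=\langle H\,D_{ar}S\rangle$ for any polynomial $H$. The root mean squares of $t_j$ and $J_j$ are at most $\Gamma$. Those of the second derivatives $D_{ar}D_{br}W$ are $\lesssim\gamma\Gamma$.

*1. Test functions.* Put $\varphi(r)=N^{-1}\sum_k\hat\varphi(k)e^{ik\cdot r}$, with

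$$\hat\varphi(k)=-ic\,\frac{\sin k_x}{|k|^4}\quad\text{for }\frac{2\pi}\Lambda\le|k|\le1,$$

and $\hat\varphi=0$ otherwise. Then $\varphi$ is real and odd, and $\varphi(e_y)=0$. We choose $c$ so that $\varphi(e_x)=1$. Since $\Lambda\le L$, comparing sums with integrals gives $c\lesssim1/\ln\Lambda$ and

$$[\varphi]_\nu^2\equiv\frac1N\sum_k|k|^{2\nu}|\hat\varphi|^2\lesssim\frac{\Lambda^{4-2\nu}}{\ln\Lambda},\qquad\nu=0,1,2.\tag{A2}$$

Let $\tilde\varphi$ be the real even function with Fourier coefficients $|\hat\varphi|$. It also satisfies (A2). Steps 2–4 apply to both functions.

*2. A second moment identity.* Define

$$V_r=\sum_{r'}\varphi(r'-r)D_{2r'}S,\qquad Y=\sum_r(V_rD_{1r}S-D_{1r}V_r).$$

Integration by parts gives

$$\langle YH\rangle=\sum_r\langle V_rD_{1r}H\rangle=\sum_{r,r'}\varphi(r'-r)\langle D_{2r'}D_{1r}H\rangle.\tag{A3}$$

Take $H=Y$ in the first equality and integrate by parts once more. The $D_{1r}$ commute, so the second derivatives of $V$ cancel. This leaves the standard Bochner-type identity

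$$\langle Y^2\rangle=\sum_{r,r'}\langle V_rV_{r'}D_{1r}D_{1r'}S\rangle+\langle{\rm Tr}(M\Phi M\Phi)\rangle,\tag{A4}$$

where $M_{rr'}=D_{1r}D_{2r'}S$ and $\Phi_{rr'}=\varphi(r-r')$.

*3. The first term.* For fixed real $f$,

$$D_a(f)^2S=\sum_{r,j}t_j(r)(\nabla_jf_r)^2+\sum_rf_r^2D_{ar}^2W.\tag{A5}$$

The variable $Z=D_2(f)S$ obeys $\langle Z^4\rangle=3\langle Z^2D_2(f)^2S\rangle$. The Cauchy-Schwarz inequality then gives

$$\langle Z^4\rangle^{1/2}\lesssim\Gamma\sum_r(|\nabla f_r|^2+\gamma f_r^2).$$

Both $V_r$ and $\nabla_jV_r$ are of the form $Z$. We use (A5) with $V$ in place of $f$ and apply Cauchy-Schwarz to each summand. The first term of (A4) is then bounded in modulus by a constant times

$$N\Gamma^2\big([\varphi]_2^2+\gamma[\varphi]_1^2+\gamma^2[\varphi]_0^2\big)\lesssim N\varepsilon.$$

*4. The trace.* From $I_1I_2=-I_2I_1=I_3$ we find $M=M_0+M_1$. Here $M_1$ is diagonal with entries $D_{1r}D_{2r}W$, and

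$$(M_0f)_r=\sum_j\big[J_j(r)\nabla_jf_r+J_j(r-e_j)\nabla_jf_{r-e_j}\big].$$

The Hilbert-Schmidt norms obey $\langle\|M_0\Phi\|^2\rangle\lesssim N\Gamma^2[\varphi]_1^2$ and $\langle\|M_1\Phi\|^2\rangle\lesssim N\gamma^2\Gamma^2[\varphi]_0^2$. Since $\gamma\Lambda^3\le1$, dropping $M_1$ changes (A4) by $O(N\varepsilon)$.

For two momenta $k,k'$, put $q=k-k'$, $d_j=2\sin(q_j/2)$ and $b_j=2\sin[(k_j+k_j')/2]$. With $\hat J_j(q)=N^{-1/2}\sum_rJ_j(r)e^{-iq\cdot(r+e_j/2)}$, we have

$$(M_0)_{kk'}=iN^{-1/2}(b-d)\cdot\hat J(q),\qquad(M_0)_{k'k}=iN^{-1/2}(b+d)\cdot\hat J(-q).$$

The matrix $\chi_{ij}(q)=\langle\hat J_i(q)\hat J_j(-q)\rangle$ is Hermitian and nonnegative. Phase symmetry holds for every $g$. The identity $\langle J_i\,D_3(f)S\rangle=\langle D_3(f)J_i\rangle$ therefore reads $\chi d=\tau d$, with $\tau={\rm diag}(\tau_x,\tau_y)$. So $\Delta=\chi-\tau$ annihilates $d$. Using $b_j^2-d_j^2=4\sin k_j\sin k_j'$, we arrive at

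$$\frac{\langle Y^2\rangle}N=\sum_j\tau_j[\varphi(e_j)-\varphi(-e_j)]^2-X[\varphi]+O(\varepsilon),\tag{A6}$$

$$X[\varphi]=\frac1{N^2}\sum_{k,k'}\hat\varphi(k)\hat\varphi(k')\,b^T\Delta(q)\,b.$$

*5. Control of $X$.* For the even function $\tilde\varphi$, the first term of (A6) vanishes. Since $\langle Y^2\rangle\ge0$, we get $X[\tilde\varphi]\lesssim\varepsilon$.

Let $\Pi$ project orthogonally to $d$, with $\Pi=1$ if $d=0$. Then $\Delta+\Gamma\Pi=\Pi(\chi+\Gamma-\tau)\Pi\ge0$, and hence

$$|b^T\Delta b|\le b^T\Delta b+2\Gamma|\Pi b|^2.$$

Also $|\Pi b|\le\min_\pm|b\pm d|\le2\min(|k|,|k'|)$. Summing over the support of $\hat\varphi$,

$$|X[\varphi]|\le X[\tilde\varphi]+\frac{16\Gamma c^2}{N^2}\sum_{|k'|\le|k|}\frac1{|k|^3|k'|}\lesssim\varepsilon.$$

For the odd function, (A6) thus gives $\langle Y^2\rangle\le4N(\tau_x+C_0\varepsilon)$ with an absolute constant $C_0$.

*6. The bound.* On a bond $r'=r+e_x$, the quaternion relations give $D_{2r'}D_{1r}J_x(r)=-t_x(r)$ and $D_{2r}D_{1r'}J_x(r)=t_x(r)$. Since $\varphi(0)=0$, (A3) yields $\langle Y\mathcal J\rangle=-2N\tau_x$. For $\tau_x>0$, Cauchy-Schwarz gives

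$$\frac{\langle\mathcal J^2\rangle}N\ge\frac{\tau_x^2}{\tau_x+C_0\varepsilon}\ge\tau_x-C_0\varepsilon.$$

Inserting this into (A1) proves (10). For $\tau_x\le0$, (10) follows directly from (A1). The $y$ direction is identical.

*7. The moment bound.* Integrating by parts along the vector field $|\psi_r|^4\psi_r$ on $\mathbb R^4$ gives $\langle|\psi_r|^4\,\psi_r\cdot\partial S/\partial\psi_r\rangle=8\langle|\psi_r|^4\rangle$. Let $\mathcal M=\langle|\psi_r|^8\rangle$. For $|g|\le U$, Hölder's inequality and translation invariance imply

$$Ua^2T\,\mathcal M\le\big[2|2-\mu a^2|+4(1+\kappa a)\big]\mathcal M^{3/4}+8\mathcal M^{1/2}.$$

This bounds $\mathcal M$, and hence $\Gamma$, independently of $L$ and $g$. ∎
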